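\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{\textbf{Spontaneous Oscillations in Message-Switching Networks and the Failure of Kleinrock's Independence Assumption}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Poisson Hypothesis fails in the model for which Kleinrock proposed it: an open underloaded network of FIFO servers with Poisson sources, where every message keeps its exponential length along its route. We construct stable, highly connected networks of this kind whose stationary regime carries a macroscopic wave of traffic. Distinct servers stay correlated in the infinite volume limit, and the mean delay at a station exceeds Kleinrock's formula by any prescribed factor. The same holds for every non-constant length with an exponential moment. With two packet sizes it happens at arbitrarily low load.

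MSC-class: 60K25 (Primary), 82C22, 90B18 (Secondary)
\end{abstract}

\section{Introduction}

\subsection{Large systems that keep a rhythm}

A noisy clock forgets its phase, but a large family of coupled clocks may keep a common rhythm. Rybko, Shlosman and Vladimirov \cite{RSV1} found such behavior in a closed queuing network with priorities. Their network is built from elements whose fluid limit already has a cycle.

In this paper the rhythm appears in a network with no such elements. The sources work at constant rates, the servers transmit messages in the order of arrival, and nothing reacts to congestion. What makes the oscillation possible is that a message has the same length at every server it visits.

The mechanism is that of a radio generator, in which an amplifier is closed into a loop through a narrow-band filter. The unexpected part is that FIFO queues can amplify. The waiting time at a server depends on the first two moments of the lengths of the incoming messages, and the relative weight of the two moments depends on the load. If a weakly modulated flow passes alternately through servers with two different loads, a parametric resonance takes place, and the modulation grows by as large a factor as we wish.

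\subsection{Information networks and the Poisson Hypothesis}

In Kleinrock's model \cite{K}, messages with independent exponential lengths enter a network in Poisson flows and follow prescribed routes through FIFO channels. A transmission takes a time proportional to the length. To make the model tractable, Kleinrock introduced his \emph{independence assumption}: the length is drawn anew at every channel. The stationary state of the modified network is exactly a product of $M/M/1$ queues \cite{Ke}, and this gives the classical formula for the delay.

The true network was expected to behave in the same way when the traffic is well mixed, that is, when each channel gets only a small part of its input from any other channel. The claim that the inflows then become independent Poisson flows of constant rates is the Poisson Hypothesis (PH). It was one of the central questions of Dobrushin's program in queuing theory \cite{KPS}.

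For messages that keep their lengths, PH was proved for star-shaped networks by Dobrushin and Sukhov \cite{DS}. Kelbert \cite{Kb} treated message switching with low transit traffic. For service times that are independent from node to node, PH is known for symmetric closed networks with one class of customers \cite{St,RS1,PRSV}, and for a given multiclass network at sufficiently low load \cite{RSV2,RSV3}.

The counterexamples of \cite{RS2} and \cite{RSV1} concern other models, and special initial states of the infinite system. The example of \cite{RSV1}, which is the closest to ours, needs preemptive priorities, class-dependent service rates and high load. It is derived from the unstable network of Rybko and Stolyar \cite{RSt}. Its authors point out that the strongest counterexample would be one where the \emph{stationary} states of the finite networks fail to converge to the Poisson state. They also ask how general the phenomenon is.

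FIFO networks can be unstable at low load if the service times depend on the stage of the route \cite{B1}, or if the sources are adversarial \cite{A}. Neither feature is present in Kleinrock's model. Measured in bits, its fluid model is of Kelly type, and such fluid models are stable \cite{B2}.

We give a counterexample of the strongest kind in Kleinrock's own model. Our networks are stable, and the Poisson state has mass zero in every limit of their stationary states. We also show that, once the sources may use two different packet sizes, no bound on the load guarantees PH for all networks.

Three classical ideas enter the proof. The reduction to a slowly varying amplitude is the averaging method of van der Pol. The comparison of exponential costs of entering and leaving a set comes from Freidlin and Wentzell \cite{FW}. The last step at low load imitates the bunching of electrons in a klystron.

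Section 2 defines the networks and states a preliminary version of the result. Section 3 proves stability and convergence to the infinite network. Section 4 studies the response of one station to a perturbation of its inflow. Section 5 builds the oscillating network. The main result, Theorem \ref{main}, is stated and proved in Section 6. The letters $c,C,\gamma$ denote positive constants that may change from line to line.

\section{Mean-field network and its limit}

\subsection{Basic network}

A \emph{basic network} $\G$ consists of finitely many stations and routes. A station $j$ has a size $n_j>0$ and a time scale $\tau_j>0$. Its \emph{capacity} is $q_j=n_j/\tau_j$. A route $r$ is a finite sequence of distinct stations. It has a rate $a_r>0$ and a length distribution $F_r$ on $(0,\infty)$ with a finite exponential moment. The \emph{load} of a station is
\[
\rho_j=\frac1{q_j}\sum_{r\ni j}a_r\int\ell\,F_r(d\ell),
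\]
and its \emph{spare capacity} is $q_j(1-\rho_j)$. All our networks are \emph{underloaded}: $\rho_j<1$ for every $j$.

\subsection{The network of size $M$}

In the network $\G_M$, station $j$ consists of $\lceil n_jM\rceil$ FIFO servers, each with its own queue. Messages of route $r$ arrive in a Poisson flow of rate $a_rM$ and have independent lengths with law $F_r$. On reaching a station $j$, a message picks one of its servers uniformly at random. If its length is $\ell$, its service there takes time $\tau_j\ell$. Simultaneous arrivals are served in the order in which they entered the network.

The flow from one server to another has rate $O(1/M)$, so we are in the setting of PH. It predicts that, as $M\to\infty$, the servers become independent stationary $M/G/1$ queues. Let $m_1,m_2$ be the first two moments of the length of a message visiting $j$. By the Pollaczek--Khinchine formula, the predicted mean time spent at $j$ is
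\begin{equation}\label{PK}
\tau_j\bigl(m_1+W(\rho_j)\bigr),\qquad W(\rho)=\frac{\rho\,m_2}{2m_1(1-\rho)}.
\end{equation}
For exponential lengths of mean one this is Kleinrock's value $\tau_j/(1-\rho_j)$.

\subsection{The limit $M\to\infty$}

A \emph{class} $k$ is a route together with a position on it, and $k+1$ denotes the next position. The \emph{flow} of class $k$ is the random measure
\[
J_k^M=\frac1M\sum\delta_{(t,\ell)}\quad\text{on }\R\times(0,\infty),
\]
where the sum runs over the arrival times and the lengths of the messages reaching that position. Flows are given the vague topology.

Consider a family $J=(J_k)$ of measures, each of which integrates $\ell\wedge1$ over bounded time intervals. We call it a \emph{trajectory} of the infinite network if the following holds.

\begin{enumerate}
\item If $k$ is the first class of a route $r$, then $J_k=a_r\,dt\,F_r(d\ell)$.
\item For each station $j$, feed one server by independent Poisson processes with intensities $J_k/n_j$, where $k$ runs over the classes at $j$. Its workload
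\[
V(t)=\sup_{s\le t}\bigl(\text{work arriving in }[s,t)-(t-s)\bigr)
\]
is finite. A message arriving at time $t$ waits for the time $V(t)$, plus a possibly random amount not exceeding the work of the other messages that arrive at the same instant. The flow $J_{k+1}$ is $n_j$ times the mean measure of the departures of class $k$.
\end{enumerate}

This is the non-linear Markov process of the network, written in terms of flows and considered for all $t\in\R$. The clause on simultaneous arrivals is needed because we do not exclude atoms in time. The \emph{constant trajectory} $\bar J_k=a_r\,dt\,F_r(d\ell)$ is the state predicted by PH. Here is the preliminary version of our result.

\begin{theorem}\label{prelim}
For every $K$ there is an underloaded basic network, with all lengths exponential of mean one, that has the following properties. For large $M$ the network $\G_M$ has a unique stationary regime. The laws of its stationary flows are tight, and each of their accumulation points gives mass zero to the constant trajectory. At one of the stations, the mean delay for large $M$ is at least $K$ times Kleinrock's value.
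\end{theorem}

\section{Stability and convergence to the infinite network}

Our networks have feedback, but it passes through stations with much spare capacity. Suppose that some routes starting at a station $S$ are declared \emph{signal routes}, and that they have a common length law $F_0$ of mean one. Put
\begin{equation}\label{Lambda}
\Lambda=\frac{n_S\lceil1/\tau_S\rceil}{F_0[1,\infty)}.
\end{equation}
A station other than $S$ is \emph{wide} if its spare capacity exceeds $\Lambda$. Throughout this section we assume the following.

\medskip\noindent\textbf{Cut condition.} The stations can be numbered so that, whenever a route visits $i$ before $j$, either $i$ has a smaller number than $j$, or the route is a signal route, $i=S$ and $j$ is wide.

\medskip
We also allow a \emph{forcing}. This means that the rates of all signal routes are multiplied by $1+\xi(t)$, both in $\G_M$ and in the definition of a trajectory. The function $\xi$ vanishes for $t<0$, and it is so small that the network with these rates multiplied by $1+\sup|\xi|$ is still underloaded.

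\subsection{Long busy periods}

\begin{lemma}\label{busy}
There are $c,C$ such that for all large $M$, for $\G_M$ started empty at any moment, and for all $j$, $t$, $T>0$, $x>0$,
\begin{equation}\label{eq:busy}
\PP\bigl(\text{at least $x$ servers of $j$ are busy throughout }[t-T,t]\bigr)\le C^Me^{-cTx}.
\end{equation}
The unforced network has a unique stationary regime. The bound \eqref{eq:busy} holds in that regime too, and remains true if a forcing is switched on at time $0$.
\end{lemma}

\begin{proof}
We use induction on the number of $j$, and take $t=0$. Since there are $O(M)$ servers, we may assume that $T$ is large and $x\ge1$. We say that a message is \emph{born} when it enters the network, with one exception: if $j$ is wide, a signal message is born when it leaves $S$. The server that a message will use at $j$ is chosen in advance.

\textbf{1.} Let $\mathcal B$ be a set of $y$ servers of $j$. Let $Z$ be the work destined for $\mathcal B$ and born in a given interval of length $T$. We claim that, for some $\theta>0$ and $\rho'<1$,
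\begin{equation}\label{mgf}
\log\E e^{\theta Z}\le\theta\rho'y(T+2).
\end{equation}
If $j$ is not wide, $Z$ is compound Poisson, and \eqref{mgf} follows from the underload condition by taking $\theta$ small.

Let $j$ be wide. The length, route and later servers of a signal message have no effect until its service at $S$ begins, so they may be drawn at that moment. For each server of $S$ and each interval $[m,m+1)$, prepare an independent list of such data, stopped at the $\lceil1/\tau_S\rceil$-th length that is at least $1$. The server cannot need more entries during this interval. The total length $L$ of a list has an exponential moment, and $\E L=\Lambda/n_S$ by Wald's identity.

An entry of a given length can be born in our interval for at most $T+2$ values of $m$. Let $Z_m$ be the work destined for $\mathcal B$ of those entries of the $m$-th list for which this is possible. For one server of $S$,
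\[
\sum_m\log\E e^{\theta Z_m}\le\theta\sum_m\E\bigl[Z_me^{\theta\tau_jL}\bigr]\le\theta(T+2)\frac{y\,\tau_j}{n_jM}\,\E\bigl[Le^{\theta\tau_jL}\bigr].
\]
We sum over the servers of $S$ and add the Poisson traffic of the other routes. Since $\rho_j+\Lambda/q_j<1$, we obtain \eqref{mgf}.

\textbf{2.} Choose $\gamma>0$ with $\rho'(1+\gamma)^2<1-2\gamma$, and put $T_m=(1+\gamma)^mT$. Let $X_m$ be the number of servers of $j$ that receive work at least $T_m$ during $[-T_{m+1},0]$. A server that is busy throughout $[-T,0]$ is counted by some $X_m$, $m\ge0$, as one sees by looking at the start of its busy period. So it suffices to prove
\begin{equation}\label{Xm}
\PP(X_m\ge y)\le C^Me^{-cT_my},
\end{equation}
and to sum these bounds with $y=c'x(1+\gamma)^{-m/2}$.

Call a message arriving at $j$ during $[-T_{m+1},0]$ \emph{late} if it was born before $-T_{m+2}$. It spends all of $[-T_{m+2},-T_{m+1}]$ at stations with smaller numbers. Hence it spends a time at least $cT_m$ of this interval at a single server, which it leaves by time $0$.

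Let $Y$ be the number of servers of these stations that are busy during some subinterval of $[-T_{m+2},0]$ of length $cT_m$. Apply the induction hypothesis to a grid of boundedly many intervals of length $cT_m/2$. It shows that $Y$ satisfies a bound of the form \eqref{Xm}. During $[-T_{m+2},0]$, each of these $Y$ servers emits a first message and further messages of total length at most $CT_m$. So at most $CY$ servers of $j$ receive late work exceeding $\gamma T_m$.

Every other server counted by $X_m$ receives work at least $(1-\gamma)T_m$ born in $[-T_{m+2},0]$. By \eqref{mgf}, a given set of $y$ servers does so with probability at most $e^{-cT_my}$. There are at most $C^M$ sets of servers, and \eqref{Xm} follows.

\textbf{3.} Fix $M$. By \eqref{eq:busy} with $x=1$, applied to a grid of long intervals, there is $T'$ such that, for every $t$, with probability at least $1/2$ all messages present at $t$ leave by $t+T'$. So the total work they still need is bounded by a constant with probability at least $1/2$. If no message enters for long enough, the network then empties. Thus the probability of the empty state is bounded below in time.

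It follows that the regeneration cycles at the empty state have finite mean. They contain an exponential idle period, so the process converges in total variation to a stationary regime, and \eqref{eq:busy} passes to the limit. Every ergodic stationary law charges the empty state, which gives uniqueness.
\end{proof}

\subsection{The convergence}

From now on $\G_M$ is in its stationary regime, possibly with a fixed forcing switched on at time $0$.

\begin{proposition}\label{limit}
The laws of $J^M$ are tight, and their accumulation points are carried by trajectories. If a closed set of families of flows contains no trajectory, then for large $M$ its probability is at most $e^{-cM}$, with $c>0$ depending on the set.
\end{proposition}

\begin{proof}
The messages emitted by one server of $j$ during a time $T$ satisfy
\begin{equation}\label{emit}
\sum(\ell\wedge1)\le1+T/\tau_j.
\end{equation}
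This gives tightness. Consider the following countable family of conditions, each of which fails with probability exponentially small in $M$.

(a) The external flows satisfy the law of large numbers, with a given rational accuracy, for a given test function from a countable determining family. We include the indicators of the sets $[-T,T]\times[1/m,m]^c$ with integer $T,m$.

(b) For given integers $t$ and $T\ge1$, at most $CM/T$ servers are busy throughout $[t-T,t]$. For $C$ large this follows from Lemma \ref{busy}.

(c) Let $f\ge0$ be a function of the class, time and length, taken from a countable dense family of compactly supported continuous functions. Let $\Pi_i$ be the arrival process at the $i$-th of the $N=\lceil n_jM\rceil$ servers of $j$. Then, with a given rational accuracy,
\[
\frac1N\sum_ie^{-\Pi_i(f)}\approx\exp\Bigl\{-\frac1{n_j}\sum_{k\text{ at }j}\int(1-e^{-f})\,dJ^M_k\Bigr\}.
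\]

To check (c), list the arrivals at $j$ in the support of $f$ chronologically, and let $f_1,f_2,\dots$ be the values of $f$ at them. By \eqref{emit} there are at most $CM$ of them, outside an exponentially unlikely event. Let $Z_l$ be the left side computed from the first $l$ arrivals. Each arrival picks its server independently of the past, so
\[
Z_l\prod_{i\le l}\Bigl(1-\frac{1-e^{-f_i}}N\Bigr)^{-1}
\]
is a martingale. Its increments are $O(1/M)$ for $l\le CM$, and Azuma's inequality gives (c).

Now take a sequence of realizations, with $M\to\infty$, that eventually satisfies each of these conditions. It is precompact. We claim that any limit $J$ is a trajectory. First, for every bounded interval $I$,
\begin{equation}\label{UI}
\lim_{m\to\infty}\limsup_M\int_{I\times[1/m,m]^c}(\ell\wedge1)\,dJ^M_k=0.
\end{equation}
For the first class of a route this is (a). It passes from $k$ to $k+1$ as follows. By (b), all but $CM/T$ servers emit during $I$ only messages that arrived within distance $T+1$ of $I$. By \eqref{emit}, the remaining servers contribute $O(1/T)$.

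Choose a server of $j$ uniformly at random. By (c), its arrival process converges in law to the Poisson process with intensities $J_k/n_j$. By \eqref{UI}, the work of the messages with lengths outside $[1/m,m]$ is negligible in probability on bounded intervals. By (b), the supremum defining its workload may be restricted to a window of length $T$, with error probability $O(1/T)$. Hence every joint limit of the arrivals and the waiting times obeys the rule in the definition of a trajectory. Its last clause covers the arrivals that merge in the limit. By \eqref{emit}, the number of departures in a compact set is bounded, so their mean measures converge too. This proves the claim.

The assertion on accumulation points now follows from the Skorokhod representation and the Borel--Cantelli lemma. If a closed set has probability $e^{-o(M)}$ along a subsequence, a diagonal choice gives a sequence of realizations as above inside this set. The set then contains a trajectory.
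\end{proof}

\section{The response of one station}

\subsection{Linearization}

For a signed measure $\nu$ on $\R\times(0,\infty)$ put
\[
|\nu|_{t,\beta}=\int_{[t,t+1)\times(0,\infty)}e^{\beta\ell}\,d|\nu|,\qquad\|\nu\|_\beta=\sup_t|\nu|_{t,\beta}.
\]
For a finite family of measures we add the quantities $|\cdot|_{t,\beta}$. For a measure on $\R$ we drop the weight and the index $\beta$. A flow $J$ is \emph{$(a,K,\beta)$-bounded} if
\[
\|J\|_\beta\le K,\qquad\int_{[s,t]\times(0,\infty)}\ell\,dJ\le a(t-s)+K\quad\text{for all }s\le t.
\]
We call $a$ its \emph{slope}.

\begin{lemma}\label{response}
Fix a station $(n,\tau)$ and numbers $a<n/\tau$, $K$ and $0<\beta'<\beta$. Let $(J_k)$ be inflows and let $(\bar J_k)$ be constant inflows, both with $(a,K,\beta)$-bounded sums. Put $\nu_k=J_k-\bar J_k$. Then the outflow of class $k$ equals
\[
\bar J_k+D\nu_k+L_k\nu+e_k.
\]
Here $D$ delays every message by $\tau\ell$ plus an independent stationary waiting time of the queue fed by $\bar J$. The operator $L_k$ is linear and commutes with time shifts, and
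\begin{align*}
|D\nu_k|_{t,\beta'}&\le C\sum_{m\ge0}e^{-\gamma m}|\nu_k|_{t-m,\beta},\\
|L_k\nu|_{t,\beta'}&\le C\|\bar J_k\|_\beta\sum_{m\ge0}e^{-\gamma m}|\nu|_{t-m,\beta},\\
|e_k|_{t,\beta'}&\le C\sum_{m\ge0}e^{-\gamma m}|\nu|^2_{t-m,\beta}.
\end{align*}
The same holds for the flow of starts of service, with the delay $\tau\ell$ omitted. At any moment, the mean number of waiting messages of class $k$ and the mean total length of those present differ from their stationary values by at most $C\|\nu\|_\beta$. The constants depend only on $n,\tau,a,K,\beta,\beta'$.
\end{lemma}

In particular, if the inflow of a class is bounded with some slope, its outflow is bounded with the same slope, with exponent $\beta'$ and a larger $K$. So the lemma can be applied repeatedly along a route.

\medskip
\begin{proof}
Take $t=0$, and write $\bar J$ and $\nu$ also for the sums over the classes. For $0\le\varepsilon\le1$, let $\Pi_\varepsilon$ be the Poisson process with intensity $(\bar J+\varepsilon\nu)/n$.

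Add to $\Pi_\varepsilon$ at most three messages $x=(t_x,\ell_x)$ with $t_x<1$. Suppose that they all belong to one busy period, and that this period meets $[0,1)$. Then, for some integer $s\le\min t_x$, the work arriving in $[s,1)$ is at least $-s-1$. Since $a\tau/n<1$, the exponential Chebyshev inequality with a small exponent, summed over $s$, bounds the probability of this event by
\begin{equation}\label{tail}
C\prod_xe^{(\beta-\beta')\ell_x+\gamma t_x}.
\end{equation}

Let $|f(t,\ell)|\le e^{\beta'\ell}\mathbf 1_{[0,1)}(t)$, and put
\[
g(x,\Pi)=f\bigl(t_x+V(t_x)+\tau\ell_x,\ell_x\bigr),\qquad d=\sum_k\int_{t<1}e^{\beta\ell+\gamma t}\,d|\nu_k|.
\]
By the Mecke formula \cite[Chapter 4]{LP}, the integral of $f$ over the outflow is $\int\E g(x,\Pi_1)\,J_k(dx)$, up to the contribution of the messages $x$ that arrive together with another message $y$. The measure $\bar J$ has no atoms in time, so on the set $\{t_x=t_y\}$ we have $J_k\otimes J=\nu_k\otimes\nu$. By \eqref{tail}, this contribution is $O(d^2)$.

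Let $\nabla_yg(x,\Pi)=g(x,\Pi+\delta_y)-g(x,\Pi)$. For a bounded functional and a finite perturbation of the intensity, one has \cite[Chapter 19]{LP}
\[
\frac d{d\varepsilon}\E g(x,\Pi_\varepsilon)=\frac1n\int\E\nabla_yg(x,\Pi_\varepsilon)\,\nu(dy).
\]
We apply this twice to the arrivals after time $-T$, and then let $T\to\infty$. The difference $\nabla_y\nabla_zg$ vanishes unless $y,z$ precede $x$ and all three belong to one busy period of $\Pi+\delta_x+\delta_y+\delta_z$ that meets $[0,1)$. The same is true of $\nabla_yg$ and $g$, with fewer messages. So \eqref{tail} justifies the limit and gives
\[
\E g(x,\Pi_1)=\E g(x,\Pi_0)+\frac1n\int\E\nabla_yg(x,\Pi_0)\,\nu(dy)+O\bigl(e^{\beta\ell_x+\gamma t_x}d^2\bigr).
\]
The first two terms on the right are $O(e^{\beta\ell_x+\gamma t_x})$ and $O(e^{\beta\ell_x+\gamma t_x}d)$.

Integrate against $J_k=\bar J_k+\nu_k$. The first term gives $\bar J_k+D\nu_k$. The second term, integrated against $\bar J_k$, defines $L_k\nu$. Everything else is $O(d^2)$, and the Cauchy--Schwarz inequality gives the stated bound on $e_k$.

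The proof for the starts of service is the same. For the last assertion, take for $g$ the indicator that $x$ is waiting at time $0$, or $\ell_x$ times the indicator that it is present, and use $\|\nu\|_\beta\le2K$.
\end{proof}

\subsection{Harmonic perturbations}

Let the total perturbation be $\nu=e^{it}dt\,\mu(d\ell)$, and let $\nu_k=v(\ell)e^{it}\bar J_k$. The definitions of $D$ and $L_k$ give
\begin{equation}\label{harm}
D\nu_k+L_k\nu=e^{-i\tau\ell}\Bigl(w\,v(\ell)+\int\psi\,d\mu\Bigr)e^{it}\bar J_k,
\end{equation}
where
\[
w=\E e^{-iV(0)},\qquad\psi(\ell)=\frac1n\,\E\int_0^\infty e^{-is}\bigl(e^{-iV^\ell(s)}-e^{-iV(s)}\bigr)\,ds.
\]
Here $V$ is the stationary workload, and $V^\ell$ is the workload after a message of length $\ell$ is added at time $0$.

\begin{lemma}\label{fast}
Let $\tau\to0$, with the capacity $q$ and the constant inflows fixed. Then, with $W=W(\rho)$ as in \eqref{PK},
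\[
w=1-i\tau W+O(\tau^2),\qquad\psi(\ell)=-\frac{i\tau}q\,\chi_\rho(\ell)+O\bigl(\tau^2(1+\ell)^3\bigr),
\]
where $\chi_\rho(\ell)=(W\ell+\ell^2/2)/(1-\rho)$.
\end{lemma}

\begin{proof}
Measure time and work in units of $\tau$. Then $V$ is the workload of a fixed $M/G/1$ queue, with $\E V=W$, and the formula for $w$ follows. Moreover,
\[
q\psi(\ell)=\E\int_0^\infty e^{-i\tau s}\bigl(e^{-i\tau V^\ell(s)}-e^{-i\tau V(s)}\bigr)\,ds.
\]
We have $V^\ell(s)-V(s)=(\ell-I(s))^+$, where $I(s)$ is the idle time of $V$ in $[0,s]$. The mean time needed for $I$ to reach a level $x$ is $(W+x)/(1-\rho)$. Integrating over $0<x<\ell$, we get $\E\int_0^\infty(V^\ell-V)\,ds=\chi_\rho(\ell)$. The error made by linearizing the exponentials is at most $\tau^2\ell\,\E B^2$, where $B$ is the first zero of $V^\ell$. Finally, $\E B^2\le C(1+\ell)^2$.
\end{proof}

\section{The resonant network}

\subsection{The layout}

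We treat two cases together.

\emph{Case I.} We are given a law $F$ of mean one, with an exponential moment, which is not a point mass. We put $F_0=F_1=F$.

\emph{Case II.} We are given $\rho_0\in(0,1)$ and a length $\ell_*\ne1$. We put $F_0=\delta_1$ and $F_1=\frac12(\delta_1+\delta_{\ell_*})$. All loads must be at most $\rho_0$. A route with law $F_1$ is the same as two routes with constant lengths.

We write $\langle v\rangle=\int v\,dF_1$ and $m_k=\langle\ell^k\rangle$. We fix $\beta>0$ such that $e^{2\beta\ell}$ is integrable for both laws.

The network has two distinguished stations $S$ and $R$. It also has an \emph{amplifier}, a \emph{delay line} and a \emph{detector}, each made of its own stations. The traffic is
\[
\begin{array}{lll}
\text{carrier:}&R\to\text{amplifier}\to S,&\text{rate }1,\text{ law }F_1;\\
\text{signal:}&S\to\text{delay line}\to R,&\text{rate }1,\text{ law }F_0;\\
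\text{signal:}&S\to\text{delay line}\to\text{detector},&\text{rate }1,\text{ law }F_0.
\end{array}
\]
The signal modulates the carrier at $R$, and the amplified carrier modulates the signal at $S$. The detector has no influence on the rest of the network, and it is specified in Section 6.

Choose the capacity of $S$ so that its load is at most $1/3$, and at most $\rho_0$ in Case II. By Lemma \ref{fast}, we can then fix $\tau_S$ so small that:
\begin{itemize}
\item $\langle\psi_S\rangle\ne0$, and in Case II $\psi_S$ vanishes at neither of the two lengths;
\item the number $g_0=w_S+2\int\psi_S\,dF_0$ is not zero;
\item $\re\int\ell^ke^{-i\tau_S\ell}\,dF_0\ge1/2$ for $k=1,2$.
\end{itemize}
This determines $\Lambda\ge6$ in \eqref{Lambda}. Choose the capacity of $R$ so that $R$ is wide, with load at most $\rho_0$ in Case II. Then fix $\tau_R$ so small that
\[
g_R=\int\psi_R(\ell)e^{-i\tau_S\ell}\,F_0(d\ell)\ne0.
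\]
This is possible by Lemma \ref{fast}, since $\chi_\rho$ is a positive combination of $\ell$ and $\ell^2$. Put $v_0(\ell)=e^{-i\tau_R\ell}$. In Case I we also require that
\begin{equation}\label{shape}
\vartheta(v_0)\ne0,\qquad\text{where }\vartheta(v)=\frac{\langle\ell^2v\rangle}{m_2}-\langle\ell v\rangle.
\end{equation}
This holds for small $\tau_R$. Indeed, $\vartheta(v_0)=-i\tau_R(m_3/m_2-m_2)+O(\tau_R^2)$, and $m_3>m_2^2$ because the length is not constant.

\subsection{The amplifier}

The amplifier is a finite chain of stations visited by the carrier only. By \eqref{harm}, such a station acts on harmonic perturbations by the operator
\[
v\mapsto e^{-i\tau\ell}\bigl(wv+\langle\psi v\rangle\bigr)\quad\text{on }L^2(F_1).
\]
Let $\Phi$ be the product of these operators along the chain.

\begin{proposition}\label{amp}
In both cases the chain can be chosen so that $|\langle\psi_S\,\Phi v_0\rangle|$ is arbitrarily large.
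\end{proposition}

\begin{proof}
Take $m$ stations with load $\rho$ and $\tau=h/m$. By Lemma \ref{fast} and the Trotter product formula, the product of their operators converges strongly, as $m\to\infty$, to $e^{-ihG_\rho}$. Here
\[
G_\rho v=\bigl(\ell+W(\rho)\bigr)v+\frac\rho{m_1}\langle\chi_\rho v\rangle
\]
is a bounded perturbation of the multiplication by $\ell$. So it suffices to find $\Phi$ among the finite products of the operators $e^{-ihG_\rho}$, $h>0$.

\emph{Case I.} Write $\rho=1-\varepsilon$, $b=\langle\ell v\rangle$, $\vartheta=\vartheta(v)$ and $v^\circ=v-b$. A direct computation gives
\[
\rho\langle\chi_\rho v\rangle=\Omega\,(b+\varepsilon\vartheta),\qquad\Omega=\frac{\rho m_2}{2\varepsilon^2}.
\]
The term $W$ in $G_\rho$ only contributes a scalar factor of modulus one, and we drop it. The equation $v'=-iG_\rho v$ becomes
\[
b'=-i\Omega(b+\varepsilon\vartheta)-i\langle\ell^2v\rangle,\qquad
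(v^\circ)'=-i\ell v^\circ-i\ell b+i\langle\ell^2v\rangle.
\]
Multiplication by $-i\ell$ is skew-adjoint, and $\vartheta=\langle\ell^2v^\circ\rangle/m_2$. Hence $\vartheta$ and $\|v^\circ\|$ change at a speed at most $C\|v\|$, with $C$ independent of $\varepsilon$.

Call the evolution over $h=\pi/\Omega=O(\varepsilon^2)$ an \emph{$\varepsilon$-block}. Fix $H\ge1$ and apply $\lfloor H/\varepsilon\rfloor$ times an $\varepsilon$-block followed by a $2\varepsilon$-block. Let $Z$ be the maximum of $\|v\|$ during the whole evolution. An $\varepsilon$-block turns $b+\varepsilon\vartheta$ through the angle $\pi$, up to an error $O(\varepsilon^2Z)$. It therefore takes $b$ to $-b-2\varepsilon\vartheta+O(\varepsilon^2Z)$, and a pair of blocks acts as
\[
b\mapsto b-2\varepsilon\vartheta+O(\varepsilon^2Z).
\]
Inside a block, $|b|$ grows by at most $C\varepsilon|\vartheta|+O(\varepsilon^2Z)$.

The total duration is $O(H\varepsilon)$, so $\vartheta$ and $\|v^\circ\|$ change by $O(H\varepsilon Z)$. It follows that $Z\le CH+CH^2\varepsilon Z$, and so $Z$ stays bounded as $\varepsilon\to0$. In this limit the final value of $b$ tends to $\langle\ell v_0\rangle-2H\vartheta(v_0)$, and that of $\|v^\circ\|$ tends to $\|v_0^\circ\|$. Now $\langle\psi_Sv\rangle=b\langle\psi_S\rangle+\langle\psi_Sv^\circ\rangle$. By \eqref{shape}, this is large when $H$ is large.

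\emph{Case II.} Let $\Gamma$ be the closure of the set of our products, with $0<\rho\le\rho_0$. It is a semigroup of $2\times2$ matrices with determinants of modulus one. Letting $\rho\to0$, we see that it contains the matrices $e^{-ih\ell}$. These span all diagonal matrices.

Suppose that $\langle\psi_S\Phi v_0\rangle$ is bounded on $\Gamma$. Multiply $\Phi$ on both sides by matrices $e^{-ih\ell}$ and take linear combinations. Since $\psi_S$ and $v_0$ have no zero components, all entries of $\Phi$ are bounded. So $\Gamma$ is a compact semigroup of invertible matrices, hence a compact group, and it preserves a scalar product.

This scalar product is invariant under $e^{-ih\ell}$, so it has the form $\langle\omega v_1\bar v_2\rangle$ with a weight $\omega>0$. Each $G_\rho$ must be self-adjoint for it, which means that $\chi_\rho$ is proportional to $\omega$. But the ratio
\[
\frac{\chi_\rho(\ell_*)}{\chi_\rho(1)}=\ell_*\,\frac{2W(\rho)+\ell_*}{2W(\rho)+1}
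\]
depends on $\rho$. This is a contradiction.
\end{proof}

We fix an amplifier for which the \emph{gain} $g=g_R\langle\psi_S\Phi v_0\rangle$ satisfies $|g|\ge3$.

\subsection{The delay line}

Consider any trajectory, forced or not. The signal messages reach $S$ from outside, so their waiting times there do not depend on their own lengths. The flow of starts of service of a signal route $r$ is therefore $a_r\,\sigma(dt)F_0(d\ell)$, where
\[
\int f\,d\sigma=\int(1+\xi(t))\,\E f(t+V(t))\,dt
\]
and $V$ is the workload at $S$. A server starts at most $\lceil1/\tau_S\rceil$ signal messages of length at least $1$ in a half-open unit interval. The total signal rate is $2$, so
\begin{equation}\label{apriori}
\|\sigma\|\le\Lambda/2,\qquad\|u\|\le\Lambda,\qquad\text{where }u=\sigma-dt.
\end{equation}
For a measure $\mu$ on $\R$, let $\mu^\sharp$ be the image of $\mu\otimes F_0$ under the map $(t,\ell)\mapsto(t+\tau_S\ell,\ell)$. A signal flow of rate $a$ leaves $S$ as $a\sigma^\sharp$.

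A \emph{delay line} is a finite family of disjoint chains of stations. Every signal flow is split among the chains in the same fixed proportions. Every station also serves its own cross traffic, which has law $F_0$ and visits no other station.

\begin{lemma}\label{line}
Let $p$ be a probability density on $(0,\infty)$, and let $\kappa>0$. Fix finitely many signal flows of total rate $2$. There is a delay line of wide stations, with loads at most $\rho_0$ in Case II, such that for every $\sigma$ satisfying \eqref{apriori} each flow $a\sigma^\sharp$ comes out as a flow $J$ with
\[
\|J-a(p*\sigma)^\sharp\|_\beta\le\kappa\|u\|.
\]
\end{lemma}

\begin{proof}
\textbf{1.} First consider a test message of length $\ell$, which meets independent stationary queues of cross traffic. In a chain of $m$ stations with load $\rho$ and $\tau=h/m$, its delay is $h\ell$ plus a sum of $m$ independent waiting times. As $m\to\infty$, the delay tends in probability to $h(\ell+W(\rho))$. The singular part of its law has mass $(1-\rho)^m$, by the Pollaczek--Khinchine formula.

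Given $x>0$, put $h=x/(1+W(\rho))$. In Case II we take $\rho=\rho_0/2$, and the limiting delay is $x$. In Case I it tends to $x$ for every $\ell$ as $\rho\to1$. Mixing finitely many chains, we obtain delay laws that converge weakly to $p$ for every $\ell$.

Append to each of these chains a copy of one fixed chain, with delay law $Q_\ell$. Convolution with an integrable function turns weak convergence into $L^1$ convergence. So, in the limit, the total variation distance to $p$ is at most $\|p*Q_\ell-p\|_{L^1}$ plus twice the singular mass of $Q_\ell$. Both terms tend to zero for every $\ell$ along a suitable sequence of appended chains with $x\to0$. By dominated convergence, there is a line whose delay laws $P_\ell$ satisfy
\[
\int\|P_\ell-p\|_{\rm TV}\,e^{\beta\ell}F_0(d\ell)\le\kappa/2.
\]

\textbf{2.} Multiply the sizes of all its stations, and the rates of the cross traffic, by a large number $Z$. The stations become wide. Dividing the flows by $Z$, we see fixed stations that receive a signal of size $O(1/Z)$.

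Apply Lemma \ref{response} along each chain, with exponents decreasing from $2\beta$ to $\beta$. For a signal class, $\|\bar J_k\|$ is now $O(1/Z)$ and $\|\nu\|$ is $O(\|u\|/Z)$. After multiplying back by $Z$, the terms $L_k\nu$ and $e_k$ are $O(\|u\|/Z)$. The waiting time in $D$ converges in total variation to that of the test message. So the deviation $au^\sharp$ is delayed according to $P_\ell$, up to an error $o(1)\|u\|$ as $Z\to\infty$.
\end{proof}

We use the lemma with a small $\kappa$ and with the narrow-band density
\begin{equation}\label{p}
p(t)=c_\kappa\,\kappa e^{-\kappa t}\bigl(1+\cos(t+\alpha)\bigr),\qquad\alpha=-\arg g.
\end{equation}
The normalizing constant is $c_\kappa=1+O(\kappa)$.

\subsection{The equation for the amplitude}

In this subsection the constants depend only on $F_0,F_1,S,R$ and the amplifier. They do not depend on $\kappa$, on the delay line or on the detector. We put $n_*=\lceil1/\kappa\rceil$ and use the forcing
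\begin{equation}\label{forcing}
\xi(t)=\zeta\cos t\;\mathbf 1_{[0,2\pi n_*]}(t),
\end{equation}
with a small $\zeta\ge0$. The value $\zeta=0$ means no forcing. For any trajectory define
\[
A(t)=\kappa\int_{(-\infty,t]}e^{-\kappa(t-s)}e^{-is}\,u(ds),\qquad z_n=\frac1{2\pi}\int_{2\pi(n-1)}^{2\pi n}A(t)\,dt.
\]
Put $U=\|u\|+\zeta\le\Lambda+1$ and $\lambda=\pi(|g|-2)>1$.

\begin{lemma}\label{eqn}
For small $\kappa$, every trajectory satisfies
\begin{gather}
z_{n+1}=(1+\kappa\lambda)z_n+\kappa(b_n+e_n),\qquad|e_n|\le C\bigl(\kappa U+|z_n|^2+\zeta^2\bigr),\label{rec}\\
b_n=\pi g_0\zeta\,\mathbf 1_{0\le n<n_*}+O\bigl(\zeta e^{-\gamma|n|}+\zeta e^{-\gamma|n-n_*|}\bigr),\label{bn}\\
U\le C\bigl(\sup_n|z_n|+\zeta\bigr).\label{Ubound}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\nu$ be the deviation from the constant flow of the signal entering $R$. By Lemma \ref{line}, $\|\nu\|_\beta\le C\|u\|$. By the same lemma and \eqref{apriori}, this signal brings a total length at most $\Lambda/2+\kappa\Lambda/\beta\le\Lambda$ in each unit interval. Since $R$ is wide, Lemma \ref{response} applies at $R$, with constants independent of $\kappa$. The carrier keeps the slope $m_1$, so the lemma then applies at each station of the amplifier and at $S$. Composing the expansions, we get
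\begin{equation}\label{loop}
u=\mathcal L\nu+\mathcal L_0\xi+e,\qquad|e|_t\le C\sum_{m\ge0}e^{-\gamma m}|\nu|_{t-m,\beta}^2+C\zeta^2.
\end{equation}
The linear operators $\mathcal L$ and $\mathcal L_0$ have exponentially decaying memory, in the sense of the bounds in Lemma \ref{response}. By \eqref{harm},
\[
\mathcal L\bigl((e^{is}ds)^\sharp\bigr)=g\,e^{is}ds,\qquad\mathcal L_0(e^{is})=g_0\,e^{is}ds.
\]

The difference $u((s,t])-\int_s^t\xi$ is proportional to the change in the mean number of signal messages waiting at $S$. Since $|\int_s^t\xi|\le2\zeta$, the last assertion of Lemma \ref{response} gives
\begin{equation}\label{cons}
|u((s,t])|\le CU\quad\text{for all }s<t.
\end{equation}

\textbf{2.} We have $|A|\le2\|u\|$ and
\begin{equation}\label{dA}
A(t)-A(s)=-\kappa\int_s^tA(x)\,dx+\kappa\int_{(s,t]}e^{-ix}\,u(dx).
\end{equation}
Hence $|A(t)-A(s)|\le C\kappa U(1+|t-s|)$. By \eqref{p},
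\[
(p*u)(s)=c_\kappa\re\bigl(A(s)e^{i(s+\alpha)}\bigr)+c_\kappa\kappa^2\int_0^\infty e^{-\kappa y}\,u((s-y,s])\,dy.
\]
The last term is $O(\kappa U)$ by \eqref{cons}. So, by Lemma \ref{line}, for all $s$ and $t$,
\begin{equation}\label{wave}
\Bigl|\nu-\bigl(\re(A(t)e^{i(x+\alpha)})\,dx\bigr)^\sharp\Bigr|_{s,\beta}\le C\kappa U(1+|s-t|).
\end{equation}

\textbf{3.} Insert \eqref{wave} into \eqref{loop}, and recall that $ge^{i\alpha}=|g|$. On the interval $[t,t+2\pi]$ we obtain, in total variation,
\[
u=|g|\re\bigl(A(t)e^{is}\bigr)\,ds+\mathcal L_0\xi+O\bigl(\kappa U+|A(t)|^2+\zeta^2\bigr).
\]
This gives $U\le C(\sup_n|z_n|+\zeta+\kappa U)$, and \eqref{Ubound} follows for small $\kappa$. Together with \eqref{dA} it also gives
\[
A(t+2\pi)=(1+\kappa\lambda)A(t)+\kappa\int_{(t,t+2\pi]}e^{-is}(\mathcal L_0\xi)(ds)+\kappa\,O\bigl(\kappa U+|A(t)|^2+\zeta^2\bigr).
\]
Averaging over $t\in[2\pi(n-1),2\pi n]$ yields \eqref{rec}, where $b_n$ is the average of the integral. If $\xi$ were equal to $\zeta\cos t$ on the whole line, this integral would be $\pi g_0\zeta$. The decay of the memory of $\mathcal L_0$ gives \eqref{bn}.
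\end{proof}

The next proposition says that an oscillation cannot die out, that a small one cannot persist, and that an arbitrarily weak forcing starts one.

\begin{proposition}\label{trap}
There is $\delta\in(0,1)$ such that, for all small $\kappa$, the trajectories have the following properties.

$i)$ If $\zeta=0$ and $|z_n|\ge\delta$, then $|z_{n+1}|>\delta$.

$ii)$ If $\zeta=0$ and $|z_n|\le\delta$ for all $n\in\mathbb Z$, then $u=0$.

$iii)$ If $\zeta>0$ is small and $z_0=0$, then $|z_n|>\delta$ for some $n\in\mathbb Z$.
\end{proposition}

\begin{proof}
We choose $\delta$ small, and then $\kappa$ small. Let $\zeta=0$. If $\delta\le|z_n|\le2\delta$, then $|e_n|<|z_n|$, and so $|z_{n+1}|>|z_n|$. If $|z_n|>2\delta$, we use $|z_{n+1}-z_n|\le C\kappa<\delta$. This proves $i)$.

Now let $\zeta\ge0$, and suppose that $z_*=\sup_n|z_n|\le\delta$. Solving \eqref{rec} backwards, we get
\[
z_n=-\frac1\lambda\sum_{m\ge0}\mu_m(b_{n+m}+e_{n+m}),\qquad\mu_m=\frac{\kappa\lambda}{(1+\kappa\lambda)^{m+1}},\qquad\sum_{m\ge0}\mu_m=1.
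\]
With \eqref{Ubound} this gives $z_*\le C(\zeta+\kappa z_*+\delta z_*)$. Hence $z_*\le C\zeta$ and $U\le C\zeta$, which proves $ii)$.

It also follows that $|e_n|\le C(\kappa+\zeta)\zeta$. We have $\mu_m\le\kappa\lambda$ and $\sum_{m<n_*}\mu_m\ge1/2$. So \eqref{bn} gives
\[
\lambda|z_0|\ge\tfrac\pi2|g_0|\zeta-C(\kappa+\zeta)\zeta.
\]
The right side is positive for small $\kappa$ and small $\zeta>0$. This proves $iii)$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Consider either of the following families of underloaded basic networks.

$I)$ All routes have the same given length law $F$, which has an exponential moment and is not a point mass.

$II)$ Every route carries messages of one fixed length, equal to one of two given distinct values, and all loads are at most a given $\rho_0\in(0,1)$.

There is $h_0>0$ such that, for all $\varepsilon>0$, $T$ and $K$, the family contains a network $\G$ with stations $R$ and $O$ for which the following holds. For large $M$ the network $\G_M$ has a unique stationary regime, and in this regime:

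$i)$ Let $X_M(t)$ be the total length of the messages reaching $R$ during $[0,t]$. With probability tending to one, there are $h\ge h_0$ and $\varphi$ such that
\[
\sup_{0\le t\le T}\Bigl|\frac{X_M(t)}{\E X_M(1)}-\int_0^t\bigl(1+h\cos(s+\varphi)\bigr)\,ds\Bigr|\le\varepsilon.
\]
The laws of the flows are tight, and each of their accumulation points gives mass zero to the constant trajectory.

$ii)$ The covariance of the events that two distinct servers of $O$ are busy at time $0$ has a positive lower limit as $M\to\infty$.

$iii)$ For large $M$, the mean time spent by a message at $O$ is at least $K$ times the value \eqref{PK}.
\end{theorem}

Theorem \ref{prelim} is the case of exponential $F$. For $ii)$ and $iii)$ we need a lemma on stations that are overloaded for short periods.

\begin{lemma}\label{over}
Let $O$ be a station of capacity $q$ and load $\rho<1$, which is the last one on all routes through it. Suppose that there are $\eta,y,T>0$ such that, in the stationary regime and with probability tending to one, messages of total length at least $(1+4\eta)qyM$ reach $O$ during some interval $I\subset[0,T]$ of length $y$. Then $ii)$ and $iii)$ hold if $\tau_O$ is small enough, with $n_O=q\tau_O$.
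\end{lemma}

\begin{proof}
The inflow of $O$ depends neither on $\tau_O$ nor on the choices of servers at $O$. Condition on this inflow. For large $M$, the work that one server receives during $I$ has mean at least $(1+3\eta)y$. Its variance is at most $\tau_O\sum\ell^2/(qM)$, where the sum runs over the arrivals in $[0,T]$, and the expectation of this bound is $O(\tau_O)$. Take $\tau_O$ small. Then, with probability at least $1/2$, a fraction at least $(1+\rho)/2$ of the servers receive work at least $(1+2\eta)y$ during $I$.

These servers are busy for a time $2\eta y$ after the end of $I$. So the fraction $B(t)$ of busy servers satisfies
\[
\E\int_0^{T+2\eta y}(B(t)-\rho)^2\,dt\ge\eta y(1-\rho)^2/4.
\]
The process $B$ is stationary and its mean tends to $\rho$, so its variance is bounded below. By symmetry, this variance equals the covariance in $ii)$ up to $O(1/M)$.

At each of these servers, messages that arrived during $I$ and have total work at least $\eta y$ are still present a time $\eta y$ after the end of $I$. The total length of all such messages is at least $q\eta yM/2$. Hence the length $\ell$ and the sojourn time $\Delta$ of a typical message satisfy $\E[\ell;\Delta\ge\eta y]\ge c$, with $c$ independent of $\tau_O$. By the Cauchy--Schwarz inequality, $\E\Delta$ is bounded below independently of $\tau_O$. The value \eqref{PK} is $O(\tau_O)$.
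\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a change of the unit of length we are in Case I or Case II of Section 5, and we take the network built there. The detector, described in steps 3 and 4, has no cycles. Number the stations in the order: delay line, $R$, amplifier, $S$, detector. The cut condition holds, so Lemma \ref{busy} and Proposition \ref{limit} apply.

\textbf{1.} Let $\PP_M$ be the law of the stationary flows, and let $\PP_\infty$ be its limit along a subsequence. We claim that
\begin{equation}\label{on}
\PP_\infty(|z_0|\ge\delta)=1.
\end{equation}

The amplitude $z_0$ is the integral over $u$ of a continuous, exponentially decaying function. So it is continuous on the compact set of measures $\sigma$ that give mass at most $\Lambda$ to each open unit interval. The map $\sigma\mapsto\sigma^\sharp$ is continuous and injective on this set. By the Tietze theorem, $z_0$ extends to a continuous function of arbitrary flows. We extend $z_n$ by shifting time by $2\pi n$.

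By Proposition \ref{trap} $i)$, the closed set $\{|z_0|\ge\delta,\ |z_1|\le\delta\}$ contains no unforced trajectory. Stationarity and Proposition \ref{limit} give
\[
\PP_M(|z_0|<\delta\le|z_1|)=\PP_M(|z_1|<\delta\le|z_0|)\le e^{-c_0M}
\]
for large $M$, with some $c_0>0$. So the open sets $E_n=\{|z_0|<\delta<|z_n|\}$, $n\ge1$, satisfy
\begin{equation}\label{flux}
\PP_M(E_n)\le ne^{-c_0M}.
\end{equation}

Suppose that \eqref{on} fails. Under $\PP_\infty$ the events $\{|z_n|\ge\delta\}$ increase with $n$ and have equal probabilities, so they coincide almost surely. By Proposition \ref{trap} $ii)$, all $z_n$ then vanish with positive probability.

Let $\mathbb Q_M$ be the law of the flows under the forcing \eqref{forcing}, with a small $\zeta>0$. Let $\mathbb Q_\infty$ be its limit along a further subsequence. The flows at negative times have the same law under $\mathbb Q_\infty$ and $\PP_\infty$, and on trajectories they determine $z_n$ for $n\le0$. So these $z_n$ all vanish with positive $\mathbb Q_\infty$-probability. By Proposition \ref{trap} $iii)$, there is $n\ge1$ with $\mathbb Q_\infty(E_n)>0$. Hence $\mathbb Q_M(E_n)$ is bounded below along the subsequence.

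On the other hand, the forcing only changes the rate of an external Poisson flow from $2M$ to $2M(1+\xi)$. The second moment of the corresponding density is $\exp\{2M\int\xi^2dt\}$. By the Cauchy--Schwarz inequality and \eqref{flux},
\[
\mathbb Q_M(E_n)^2\le n\exp\bigl\{(2\pi n_*\zeta^2-c_0)M\bigr\}.
\]
Neither $c_0$ nor $n_*$ depends on $\zeta$, so for small $\zeta$ the right side tends to zero. This contradiction proves \eqref{on}.

\textbf{2.} The constant trajectory has $z_0=0$, so it has mass zero. By \eqref{wave}, on $[0,T]$ the signal entering $R$ equals
\[
\Bigl(\bigl(1+\re(z_0e^{i(s+\alpha)})\bigr)\,ds\Bigr)^\sharp
\]
up to an error $C\kappa(1+T)^2$ in weighted total variation. The same holds for the signal entering the detector. This flow carries length at the rate $1+h\cos(s+\varphi)$, where
\[
h=|z_0|\,\Bigl|\int\ell e^{-i\tau_S\ell}\,dF_0\Bigr|\ge\delta/2.
\]
The carrier enters $R$ from outside and adds the constant rate $m_1$.

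In the stationary regime $\E J_k^M=\bar J_k$. So very short and very long messages contribute little to the total length, uniformly in $M$, and the estimates for $\PP_\infty$ carry over to $\PP_M$ with an arbitrarily small loss. The subsequence was arbitrary. Hence $i)$ holds for small $\kappa$, with $h_0=\delta/(2+2m_1)$.

\textbf{3.} In Case I the detector is a single station $O$ of capacity $1+\delta/8$. Take the unit interval centered at a maximum of $\cos(s+\varphi)$. By step 2, for small $\kappa$ it receives a total length at least $(1+\delta/4)M$, with probability tending to one. Lemma \ref{over} gives $ii)$ and $iii)$.

\textbf{4.} In Case II the detector must have low load, so we first use the wave to compress a new flow into short pulses. Here the signal messages have length $1$. Since the flow is non-negative, $h\le1+O(\kappa)$, and we may assume that $h\in[\delta/2,1]$.

Put $\rho=\rho_0/3$ and $W(x)=x/(2-2x)$. Split the signal equally among $N$ stations $B_1,\dots,B_N$, where it ends. They have time scale $\tau$, and their sizes are such that the signal gives each of them the load $\rho$. Add a \emph{probe} route with length $1$ and a small rate $a$:
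\[
B_1\to D_1\to B_2\to D_2\to\dots\to B_N\to D_N\to O.
\]
Each $D_i$ has size $1$ and time scale $2\pi-\tau(1+W(\rho))$. The station $O$ has capacity $q=a/\rho_0$. For small $a$, all loads are at most $\rho_0$.

First consider the ideal situation, where the wave is exact and the probe messages disturb nothing. A probe message reaching $B_i$ at the phase $x=t+\varphi$ meets a queue with service time $\tau$ and with current arrival rate $\rho(1+h\cos x)/\tau$. The busy periods of this queue have exponential tails on the scale $\tau$, and its workload is monotone in the arrival rate. Comparing with constant rates, we find that the waiting time has mean $\tau W(\rho(1+h\cos x))+o(\tau)$ and second moment $O(\tau^2)$, uniformly in $x$ and $h$.

Subtract $2\pi$ from the phase after each pair $B_i,D_i$. We get a Markov chain whose steps have second moment $O(\tau^2)$ and mean
\[
\tau f(x)+o(\tau),\qquad f(x)=W\bigl(\rho(1+h\cos x)\bigr)-W(\rho).
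\]
Take $N=\lceil H/\tau\rceil$. By the Doob and Gronwall inequalities, as $\tau\to0$ this chain converges to the solution of $\dot x=f(x)$ on $[0,H]$. Every solution starting in $[0,\pi]$ tends to $\pi/2$, uniformly in the starting point and in $h\in[\delta/2,1]$.

We can therefore fix $H$ and $\tau$, depending only on $\delta$ and $\rho_0$, with the following property. A probe message entering at a phase in $[0,\pi]$ reaches $O$ at a phase within $\rho_0/2$ of $2\pi N+\pi/2$ with probability at least $3/4$. Thus an interval of length $\rho_0$ receives probe traffic at least $3\pi a/4>2a=2q\rho_0$.

Now consider an actual trajectory. By \eqref{cons} and Lemma \ref{line}, the signal entering $B_i$ is bounded, with slope $1/N+O(\kappa)$. So for small $\kappa$ and $a$ the bound \eqref{tail} holds uniformly at the successive stations of the probe route, and the probe flows have norms $O(a)$. As in \eqref{wave}, the inflow of $B_i$ differs from the ideal one by $O(\kappa+a)$ in total variation on bounded intervals. Couple the two Poisson processes and use \eqref{tail} to discard the distant past. We see that the laws of the waiting times at $B_i$ converge in total variation to the ideal ones as $\kappa,a\to0$. Simultaneous arrivals, and waiting at $D_i$, affect only a fraction $O(\kappa+a)$ of the probe messages.

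So for small $\kappa$ and $a$ the traffic in our interval still exceeds $2q\rho_0$. The interval can be chosen inside a fixed bounded window, and the bound carries over to $\PP_M$ as in step 2. Lemma \ref{over} gives $ii)$ and $iii)$.

The choices are made in the following order: $S$; $R$; the amplifier; $\delta$; in Case II, $H$ and $\tau$; then $a$ and $\kappa$; the delay line; and finally $\tau_O$. None of them depends on $M$.
\end{proof}

\section{Conclusions}

Perfect mixing of the traffic does not justify Kleinrock's independence assumption. If the exponential lengths in our network are drawn anew at every server, its stationary state is exactly a product of $M/M/1$ queues, for every $M$. If the messages keep their lengths, the same network sustains a macroscopic oscillation. No instability is involved: by Lemma \ref{busy}, the busy periods are tight uniformly in $M$.

Our networks are specially designed. They have long routes and channels of very different speeds, and the large error in the delay is proved for one station, not for the average over the network. The traffic is shown to be close to a sinusoid on windows of any prescribed length; we have not proved that the infinite network has an exactly periodic orbit.

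Two questions remain open. The amplifier needs at least two different lengths, so PH may still hold for all FIFO networks whose messages have one and the same length. For exponential lengths our construction uses loads close to one, and we do not know whether in this case there is a load below which PH holds for every network.

\end{document}
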